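\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bS{\mathbb{S}}
\def\bT{\mathbb{T}}
\def\bM{\mathbb{M}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The sharp range of $W_p^2$ estimates]{The sharp range of $W_p^2$ estimates for elliptic equations with piecewise constant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when $W^2_p$ estimates hold for non-divergence form elliptic operators whose coefficients are constant on each quadrant of the $(x_1,x_2)$-plane. In every dimension, the estimate and the unique solvability hold for all such operators of ellipticity ratio $K$ if and only if $\min(p,\frac p{p-1})>\frac4\pi\arctan\sqrt K$. We also find the admissible values of $p$ for each individual operator and, for $p<2$, the sharp threshold for any number of convex sectors. When the coefficients jump across three coordinate hyperplanes, the estimate can fail for any $p\in(1,\infty)$, including $p=2$, and there is a single explicit operator for which unique solvability in $W^2_p$ fails for every $p$.
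\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\cL u=a^{ij}D_{ij}u$ be an operator in $\bR^d$, $d\ge2$, with real symmetric coefficients satisfying
\begin{equation}\label{ell}
|\xi|^2\le a^{ij}\xi_i\xi_j\le K|\xi|^2,\qquad \xi\in\bR^d .
\end{equation}

In the plane, no regularity of $a^{ij}$ is needed for the $W^2_2$ estimate, as is known since Bernstein \cite{Ber}. Dong and Krylov \cite{DKr} extended this to coefficients in $\bR^d$ that depend on two variables. For general measurable coefficients, the estimate fails when $p\ne2$ or $d\ge3$; see Ural'tseva \cite{Ur} and Talenti \cite{Ta}. In the plane the critical exponents for the integrability of the Hessian are $2K/(K+1)$ and $2K/(K-1)$, by the work of Astala, Iwaniec, and Martin \cite{AIM06} and of Astala, Faraco, and Sz\'ekelyhidi \cite{AFS}. In higher dimensions, sharp maximum estimates were recently obtained in \cite{CTW}, and the failure of $W^1_1$ estimates in \cite{LST}. These counterexamples do not have coefficients that are constant on finitely many polyhedra.

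For such coefficients the martingale problem is well posed \cite{BP}, and a jump across one hyperplane does no harm for any $p\in(1,\infty)$ \cite{Lo,KK}. Dong and Kim \cite{DK} discovered that two crossing lines can destroy the estimate. To describe their result and ours, we consider two properties of $\cL$. Throughout, $p\in(1,\infty)$, $p'=p/(p-1)$, $\|\cdot\|_p$ is the $L_p$-norm over the whole space, and functions may be complex-valued.

\begin{statement}\label{st1}
There is a constant $N$ such that $\|D^2u\|_p\le N\|\cL u\|_p+N\|u\|_p$ for all $u\in W^2_p(\bR^d)$.
\end{statement}

\begin{statement}\label{st2}
There is a constant $N$ such that, for all $\lambda>0$ and $f\in L_p(\bR^d)$, the equation $\cL u-\lambda u=f$ has a unique solution $u\in W^2_p(\bR^d)$, and
$$
\lambda\|u\|_p+\sqrt\lambda\|Du\|_p+\|D^2u\|_p\le N\|f\|_p .
$$
\end{statement}

The second statement implies the first. The coefficients in our theorems are invariant under dilations. Therefore Statement \ref{st2} is equivalent to the invertibility of $\cL-1:W^2_p\to L_p$, and Statement \ref{st1} is equivalent to
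\begin{equation}\label{hom}
\|D^2u\|_p\le N\|\cL u\|_p,\qquad u\in W^2_p(\bR^d).
\end{equation}

Write $x=(x',x'')\in\bR^2\times\bR^{d-2}$. We call $\cL$ a \emph{quadrant operator} if its coefficients are constant on $Q\times\bR^{d-2}$ for each quadrant $Q\subset\bR^2$. The main theorem of \cite{DK} provides, for each $p>2$, a quadrant operator violating Statement \ref{st1}. For each $p<2$, it provides one for which the resolvent estimate does not hold uniformly on the segment joining $\cL$ to $\Delta$. In both cases $K\to\infty$ as $p\to2$. This leaves open which $p$ are admissible for a given $K$ or a given operator, and what happens for $p=2$ when $d\ge3$.

Our main result settles the first question. Set
$$
p_K=\frac4\pi\arctan\sqrt K\in[1,2),\qquad
\cL^{(k)}_\kappa=\Delta+\kappa\sum_{i,j=1}^k\sgn(x_ix_j)D_{ij},\quad \kappa\ge0 .
$$
The operator $\cL^{(k)}_\kappa$ satisfies \eqref{ell} with $K=1+k\kappa$.

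\begin{theorem}\label{thm1}
Let $d\ge2$, $K\ge1$, and $p\in(1,\infty)$. The following are equivalent.
\begin{enumerate}
\item[(i)] Statement \ref{st1} holds for every quadrant operator satisfying \eqref{ell}.
\item[(ii)] Statement \ref{st2} holds for every quadrant operator satisfying \eqref{ell}.
\item[(iii)] $p_K<p<p_K'$.
\end{enumerate}
In this range one can take $N=N(d,p,K)$. Outside it, Statement \ref{st1} fails for $\cL^{(2)}_\kappa$, where $\kappa\le(K-1)/2$ is determined by $p_{1+2\kappa}=\min(p,p')$.
\end{theorem}

The class in Theorem \ref{thm1} is convex and contains $\Delta$. Hence, by the method of continuity, (iii) is also the exact range for the estimate along segments considered in \cite{DK}. For $p>2$, the operator $\cL^{(2)}_\kappa$ is the example of \cite{DK} up to a rescaling of $x_1$. The theorem shows that this example is extremal, and that it violates the weaker Statement \ref{st1} at the conjugate exponent too. Note that $2-p_K\sim\frac4\pi K^{-1/2}$ as $K\to\infty$, whereas for measurable coefficients the corresponding gap is of order $K^{-1}$.

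The next theorem concerns an individual operator.

\begin{theorem}\label{thm2}
For each quadrant operator there are numbers $1\le p_-<2<p_+\le\infty$ with the following properties.
\begin{enumerate}
\item[(i)] Statement \ref{st2} holds if and only if $p_-<p<p_+$.
\item[(ii)] If $d=2$, Statement \ref{st1} holds if and only if $p\notin\{p_-,p_+\}$. If $d\ge3$, it holds if and only if $p>p_-$ and $p\ne p_+$.
\end{enumerate}
Here $p_\pm=2/(1-\beta_\pm)$, where $\beta_+$ and $\beta_-$ are the smallest positive and the largest negative zero of the explicit function \eqref{Phi}.
\end{theorem}

For $p<2$ we can allow any number of sectors. We say that the coefficients are \emph{constant on $m$ sectors} if $m$ rays from the origin divide $\bR^2$ into sectors $\Omega_1,\dots,\Omega_m$ of openings less than $\pi$, and $a^{ij}$ are constant on each $\Omega_l\times\bR^{d-2}$. Set
$$
b_{m,K}=\frac{\arctan\big(K^{-1/2}\tan(\pi/m)\big)}{\arctan\big(K^{1/2}\tan(\pi/m)\big)}.
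$$

\begin{theorem}\label{thm3}
Let $d\ge2$, $m\ge3$, and $p\in(1,2)$. Statement \ref{st1} holds for all operators satisfying \eqref{ell} with coefficients constant on $m$ sectors if and only if $p>2/(1+b_{m,K})$. The same is true of Statement \ref{st2}.
\end{theorem}

This threshold equals $p_K$ when $m=4$, and tends to the exponent $2K/(K+1)$ of \cite{AIM06} as $m\to\infty$. Finally, a third hyperplane leaves no admissible exponent at all.

\begin{theorem}\label{thm4}
Let $d\ge3$.
\begin{enumerate}
\item[(i)] For every $p\in(1,\infty)$, including $p=2$, there is $\kappa>0$ such that Statement \ref{st1} fails for $\cL^{(3)}_\kappa$.
\item[(ii)] If $\kappa\ge800$, then $\cL^{(3)}_\kappa-\lambda:W^2_p(\bR^d)\to L_p(\bR^d)$ is not invertible for any $p\in(1,\infty)$ and any $\lambda>0$.
\end{enumerate}
\end{theorem}

The number $800$ is not optimal. We do not determine the sharp dependence on $K$ for three hyperplanes, nor for general sectors when $p>2$.

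The reduction to homogeneous solutions follows the method of Kondrat'ev \cite{Ko} and Maz'ya and Plamenevskii \cite{MP}. The main task is to locate their degrees of homogeneity. For isotropic equations in divergence form these come from a self-adjoint Sturm--Liouville problem; see Kellogg \cite{Ke}, and Piccinini and Spagnolo \cite{PS} for the sharp H\"older exponent. Our eigenvalue problem is not self-adjoint. We prove that the relevant degrees are nevertheless real, using the argument principle and a symmetry which exchanges $p$ and $p'$. The sharp bound then follows by comparing angles.

Section \ref{sec2} is devoted to homogeneous solutions, and Section \ref{sec3} to estimates in the plane. Theorems \ref{thm1}--\ref{thm3} are proved in Section \ref{sec4}, and Theorem \ref{thm4} in Section \ref{sec5}.

\section{Homogeneous solutions}\label{sec2}

In this section and the next, $d=2$ and the coefficients are constant on $m$ sectors. The sector $\Omega_j$ has opening $\phi_j$ and lies between the unit vectors $\nu_{j-1}$ and $\nu_j$, numbered counterclockwise, with $\nu_m=\nu_0$. Let $a_j$ be the coefficient matrix on $\Omega_j$.

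For a vector field $v$ set
$$
\cD v=(a^{ij}D_iv_j,\ D_1v_2-D_2v_1),
$$
so that $\cD(Du)=(\cL u,0)$. If a real symmetric matrix $X$ satisfies $a^{ij}X_{ij}=0$, then $|X|^2\le-(K+K^{-1})\det X$. Write $Dv$ as such a matrix plus one of size $O(|\cD v|)$. For real $v$ this gives Bernstein's inequality
\begin{equation}\label{bern}
|Dv|^2\le N_1|\cD v|^2-N_2\det Dv,\qquad N_1,N_2>0 .
\end{equation}
Since $\det Dv$ has integral zero,
\begin{equation}\label{bern2}
\|Dv\|_2\le N\|\cD v\|_2\quad\text{for compactly supported }v\in W^1_2 .
\end{equation}

Let $(r,\theta)$ be polar coordinates, $t=\log r$, and $\bT=\bR/2\pi\mathbb Z$. By ellipticity, the system $\cD v=g$ can be written as
\begin{equation}\label{polar}
\partial_\theta v-B(\theta)\partial_tv=e^tC(\theta)g,
\end{equation}
where $B$, $C$, and $C^{-1}$ are bounded real matrices. We call $\beta\in\mathbb C$ an \emph{exponent} if $V'=\beta BV$ has a nonzero solution on $\bT$, that is, if $\cD v=0$ has a solution $v=r^\beta V(\theta)\not\equiv0$ in $\bR^2\setminus\{0\}$. The function $V$ is then Lipschitz and never vanishes. If $\beta\ne-1$, then $u=x\cdot v/(1+\beta)$ satisfies $Du=v$ and $\cL u=0$ away from the origin.

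Let $A_j=a_j^{-1/2}$, let $R(\psi)$ be the counterclockwise rotation matrix through $\psi$, and let $\vartheta_j(x)$ be the angle from $A_j\nu_{j-1}$ to $A_jx$. In the variable $A_jx$ the operator becomes the Laplacian. Hence the solutions of degree $\beta$ in $\Omega_j$ are
\begin{equation}\label{sol}
v(x)=|A_jx|^\beta A_jR(-\beta\vartheta_j(x))c,\qquad c\in\mathbb C^2 .
\end{equation}
Put $\omega_j=\vartheta_j(\nu_j)\in(0,\pi)$ and $\ell_j=\log(|A_j\nu_j|/|A_j\nu_{j-1}|)$. Then $v(\nu_j)=M_j(\beta)v(\nu_{j-1})$, where
$$
M_j(\beta)=e^{\beta\ell_j}A_jR(-\beta\omega_j)A_j^{-1}.
$$
Thus the exponents are the zeros of the entire function
\begin{equation}\label{Phi}
\Phi(\beta)=\det\big(M_m(\beta)\cdots M_1(\beta)-I\big).
\end{equation}
By variation of constants, $\cR(\beta)=(\partial_\theta-\beta B)^{-1}$ exists on $L_2(\bT)$ whenever $\Phi(\beta)\ne0$, and $\Phi\cR$ extends to an entire function.

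\begin{lemma}\label{lemres}
The only exponent on the imaginary axis is $0$, and it is a simple pole of $\cR$. If $|\re\beta|\le1$ and $|\im\beta|$ is large, then $\beta$ is not an exponent and $\|\beta\cR(\beta)\|\le N$.
\end{lemma}

\begin{proof}
Apply \eqref{bern2} to $\chi(t/n)e^{\ii\tau t}V(\theta)$, where $0\ne\chi\in C_0^\infty(\bR)$ and $\tau\in\bR$, and let $n\to\infty$. We get
$$
|\tau|\,\|V\|_{L_2(\bT)}\le N\|V'-\ii\tau BV\|_{L_2(\bT)} .
$$
This proves the first assertion. For large $|\tau|$ we may replace $\ii\tau$ by $\sigma+\ii\tau$, $|\sigma|\le1$, and absorb the error on the left.
\end{proof}

In particular, the strip $|\re\beta|\le1$ contains finitely many exponents. Let $(\beta_-,\beta_+)$ be the largest interval around $0$ in $(-1,1)$ that contains the real part of no nonzero exponent, and set $p_\pm=2/(1-\beta_\pm)$. We call $p\in(1,\infty)$ \emph{critical} if $1-2/p$ is the real part of a nonzero exponent.

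The proof of the next lemma is in the spirit of the theory of linear families of quasiconformal maps; cf. \cite{AIM09}.

\begin{lemma}\label{lemneg}
The number $-1$ is an exponent. There is at most one exponent with $-1<\re\beta<0$, and it is real.
\end{lemma}

\begin{proof}
Let $e_r=(\cos\theta,\sin\theta)$. If $W'=-BW$ on an interval, then $W/r$ is curl-free, which means that $W\cdot e_r$ is constant. Hence $\nu_0$ is fixed by the transpose of $M_m(-1)\cdots M_1(-1)$, and $\Phi(-1)=0$. Let $w=W(\theta)/r$ be a nonzero real solution. Either $W\cdot e_r$ is a nonzero constant, or $W$ is a nonvanishing field orthogonal to $e_r$. In both cases $W$ has winding number $1$.

Let $E$ be the real span of the real and imaginary parts of all homogeneous solutions with $-1<\re\beta<0$. For $v\in E$ and $c\in\bR$ define
$$
F(x)=(v+cw)(x/|x|^2),\qquad F(0)=0 .
$$
Then $F$ is continuous and belongs to $W^1_{2,\rm loc}(\bR^2)$. The inversion is anticonformal, so \eqref{bern} gives $|DF|^2\le N_2\det DF$. Thus $F$ is quasiregular. By the Stoilow factorization \cite[Section 5.5]{AIM09}, a nonconstant quasiregular map is a holomorphic function composed with a sense-preserving homeomorphism, so it obeys the argument principle.

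As $r\to\infty$ we have $F=crW(\theta)+o(r)$. If $c\ne0$, then for each $z\in\bR^2$ the field $F-z$ has winding number $1$ on large circles, and so $F$ is injective. If $c=0$ and $v\ne0$, then $F$ is a nonconstant locally uniform limit of these injective maps. It is again injective by the argument principle, as in Hurwitz's theorem. Since $F(0)=0$, we conclude that $(v+cw)(\nu_0)\ne0$ unless $v=0$ and $c=0$. Therefore $\dim E+1\le2$. A nonreal exponent, or two distinct real ones, would give $\dim E\ge2$.
\end{proof}

For quadrants, the positive exponents can be reduced to the negative ones. Let $\Pi$ be the matrix that interchanges the two coordinates.

\begin{lemma}\label{lemdual}
Let $\cL$ be a quadrant operator, and let $\cL^\dagger$ have the matrix $\Pi a_j\Pi$ on $\Omega_j$. Then $M_j^\dagger(-\beta)=\Pi M_j(\beta)\Pi$, and so $\Phi^\dagger(-\beta)=\Phi(\beta)$. Consequently, $1$ is an exponent of $\cL$, there is at most one exponent with $0<\re\beta<1$, and it is real.
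\end{lemma}

\begin{proof}
We have $A_j^\dagger=\Pi A_j\Pi$, and $\Pi$ maps the pair $(\nu_{j-1},\nu_j)$ to $\pm(\nu_j,\nu_{j-1})$. Hence $\omega_j^\dagger=\omega_j$ and $\ell_j^\dagger=-\ell_j$. Since $\Pi R(\psi)\Pi=R(-\psi)$, the identity follows. Now apply Lemma \ref{lemneg} to $\cL^\dagger$.
\end{proof}

\begin{lemma}\label{lembound}
Every real exponent with $0<|\beta|<1$ satisfies $|\beta|\ge b_{m,K}$. If all the openings equal $2\pi/m$ and $a_j=I+(K-1)n_j\otimes n_j$, where $n_j$ is the unit bisector of $\Omega_j$, then $-b_{m,K}$ is an exponent.
\end{lemma}

\begin{proof}
The function
$$
G(\phi)=2\arctan\big(\sqrt K\tan(\phi/2)\big),\qquad 0\le\phi<\pi,
$$
is increasing and concave, and $b_{m,K}=G^{-1}(2\pi/m)/G(2\pi/m)$. The matrix $A_j$ maps an angle $\phi<\pi$ onto an angle at most $G(\phi)$. Indeed, the induced map of directions has derivative $\det A_j/|A_je_r|^2$, so the image is largest when the angle is bisected by the eigenvector of the smaller eigenvalue. The ratio of the eigenvalues is at most $\sqrt K$, which gives the bound. In particular, $\omega_j\le G(\phi_j)$.

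Take a real solution $r^\beta V(\theta)$. By \eqref{sol}, the vector $A_j^{-1}V$ turns monotonically through the angle $|\beta|\omega_j<\pi$ across $\Omega_j$, in a direction determined by the sign of $\beta$. So $V$ turns in that direction through a positive angle not exceeding $G(|\beta|\omega_j)$. The total angle is a positive multiple of $2\pi$. Since $\phi\mapsto G(|\beta|G(\phi))$ is concave,
$$
2\pi\le\sum_{j=1}^mG\big(|\beta|G(\phi_j)\big)\le m\,G\big(|\beta|G(2\pi/m)\big).
$$
This is the required inequality.

In the example, $\ell_j=0$ and $\omega_j=G(2\pi/m)$. The vectors $A_j^{-1}\nu_{j-1}$ and $A_j^{-1}\nu_j$ have the same length, and the angle between them is $G^{-1}(2\pi/m)=b_{m,K}\omega_j$. Hence $M_j(-b_{m,K})\nu_{j-1}=\nu_j$ for all $j$.
\end{proof}

Observe that $2/(1+b_{4,K})=p_K$ and $2/(1-b_{4,K})=p_K'$. For $m=4$ the example is $\cL^{(2)}_\kappa$ with $K=1+2\kappa$, and it equals its own $\cL^\dagger$. Lemmas \ref{lemneg}--\ref{lembound} therefore show that, for a quadrant operator, the only possible critical values are $p_\pm$, and
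\begin{equation}\label{sharp}
p_-\le p_K,\qquad p_+\ge p_K',\qquad\text{with equalities for }\cL^{(2)}_{(K-1)/2}.
\end{equation}

\section{Planar case}\label{sec3}

We use Lorenzi's theorem \cite{Lo}: if the coefficients are constant on each side of a line, then Statement \ref{st1}, and hence \eqref{hom}, holds for all $p\in(1,\infty)$. We also recall that in any dimension, by the usual cutoff and interpolation argument, \eqref{hom} implies
\begin{equation}\label{int}
\|D^2u\|_{L_p(B_\rho)}+\rho^{-1}\|Du\|_{L_p(B_\rho)}
\le N\|\cL u\|_{L_p(B_{2\rho})}+N\rho^{-2}\|u\|_{L_p(B_{2\rho})}
\end{equation}
for concentric balls and $u\in W^2_p(B_{2\rho})$. Let $Z=\bR\times\bT$ and $Z_k=(k,k+1)\times\bT$.

\begin{lemma}\label{lemcyl}
Suppose that $\sigma\in(-1,1)$ is not the real part of an exponent. Then $\partial_\theta-B(\partial_t+\sigma):W^1_2(Z)\to L_2(Z)$ has a bounded inverse $H_\sigma$. For every $p\in(1,\infty)$ and $h\in L_2\cap L_p$ we have $\|H_\sigma h\|_{L_p(Z)}\le N\|h\|_{L_p(Z)}$.
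\end{lemma}

\begin{proof}
By Lemma \ref{lemres}, the operators $(1+|\beta|)\cR(\beta)$ and $\partial_\theta\cR(\beta)=I+\beta B\cR(\beta)$ are bounded in a strip $|\re\beta-\sigma|\le\varepsilon$. By Plancherel's theorem, the inverse $H_\sigma$ exists and is the Fourier multiplier in $t$ with symbol $\cR(\sigma+\ii\tau)$. If $h$ is supported in $Z_k$, a shift of the line of integration gives $H_\sigma h=e^{\pm\varepsilon t}H_{\sigma\pm\varepsilon}(e^{\mp\varepsilon t}h)$. Hence
$$
\|H_\sigma h\|_{W^1_2(Z_j)}\le Ne^{-\varepsilon|j-k|}\|h\|_{L_2(Z_k)} .
$$
For $p\ge2$ we have $W^1_2(Z_j)\subset L_p(Z_j)\subset L_2(Z_j)$, and Young's inequality for sequences gives the $L_p$ bound.

The adjoint $H_\sigma^*$ has the symbol $\cR(\beta)^*=(-\partial_\theta-\bar\beta B^T)^{-1}$. It is holomorphic in $\bar\beta$ and obeys the same two bounds. So $H_\sigma^*$ is also bounded on $L_p$ for $p\ge2$, and the case $p<2$ follows by duality.
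\end{proof}

\begin{proposition}\label{propplane}
\mbox{}
\begin{enumerate}
\item[(i)] The estimate \eqref{hom} holds if and only if $p$ is not critical.
\item[(ii)] Let $p_-<p<p_+$. For any $f\in L_2\cap L_p$ there is $w$ with $\cL w=f$ and $\|D^2w\|_s\le N\|f\|_s$ for $s=2,p$. Moreover, if $u\in W^2_2(\bR^2)$ and $\cL u\in L_p$, then $\|D^2u\|_p\le N\|\cL u\|_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $p=2$, (i) follows from \eqref{bern2}. It suffices to prove (ii) for $p\neq2$. So let $p\ne2$ and $\sigma=1-2/p$. Note that $\|v/r\|_{L_p(\bR^2)}=\|e^{-\sigma t}v\|_{L_p(Z)}$.

(i) Suppose that $p$ is not critical, and let $u\in C_0^\infty(\bR^2)$. Set $v=Du$ if $p<2$, and $v=Du-Du(0)$ if $p>2$. In both cases $e^{-\sigma t}v\in W^1_2(Z)$ and $\cD v=(\cL u,0)$. By \eqref{polar} and Lemma \ref{lemcyl},
$$
\|v/r\|_p\le N\|\cL u\|_p .
$$
Choose $\delta\in(0,1/4)$ so that each ball $B_{2\delta|x|}(x)$ meets at most one of the rays. On these balls we apply Lorenzi's theorem and \eqref{int} to $u$ minus a suitable affine function, and use the Poincar\'e inequality. Summing over a cover of bounded overlap, we obtain
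$$
\|D^2u\|_p\le N\|\cL u\|_p+N\|v/r\|_p\le N\|\cL u\|_p .
$$
By the density of $C_0^\infty$ in the homogeneous Sobolev space, \eqref{hom} then holds for every $u\in W^2_{p,\rm loc}$ with $D^2u\in L_p$.

If $p$ is critical, we cut off a homogeneous solution, as in \cite{DK}. Let $u_0$ be a solution of degree $1+\beta$ with $\re\beta=\sigma$. Then $|D^2u_0|=r^{-2/p}c(\theta)$, and $c\not\equiv0$ because $\beta\ne0$. For $u_n=\chi(t/n)u_0$ with $0\ne\chi\in C_0^\infty(\bR)$, the norm $\|D^2u_n\|_p$ is of order $n^{1/p}$, while $\|\cL u_n\|_p\le Nn^{1/p-1}$. Thus \eqref{hom} fails.

(ii) First let $f\in C_0^\infty(\bR^2\setminus\{0\})$. Set $h=e^tC(\theta)(f,0)$, which is smooth and compactly supported in $t$, and $v=e^{\sigma t}H_\sigma(e^{-\sigma t}h)$. Then
$$
\partial_tv=e^{\sigma t}H_\sigma(e^{-\sigma t}\partial_th),\qquad \partial_\theta v=B\partial_tv+h .
$$
Lemma \ref{lemcyl} shows that $v/r,\,Dv\in L_p(\bR^2)$. Hence $v\in W^1_{p,\rm loc}(\bR^2)$ and $\cD v=(f,0)$, so that $v=Dw$ with $\cL w=f$. Next, with $\hat h(\beta)=\int e^{-\beta t}h\,dt$,
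$$
\partial_tv=\frac1{2\pi\ii}\int_{\re\beta=\sigma}e^{\beta t}\beta\cR(\beta)\hat h(\beta)\,d\beta .
$$
By Lemma \ref{lemres}, $\beta\cR(\beta)$ is holomorphic and bounded in the closed strip between $\re\beta=\sigma$ and $\re\beta=0$. Moving the line to $\re\beta=0$, we find that $\partial_tv,\partial_\theta v\in L_2(Z)$, that is, $D^2w\in L_2(\bR^2)$. Both estimates now follow from (i), and general $f$ are treated by approximation in $L_2\cap L_p$.

For the last assertion take $f=\cL u$. By (i) with exponent $2$, we have $D^2u=D^2w$.
\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2}, and \ref{thm3}}\label{sec4}

Now $d\ge2$ and the coefficients are constant on $m$ sectors. The numbers $p_\pm$ and the critical values are those of the planar part $\cL'=\sum_{i,j\le2}a^{ij}D_{ij}$. We need the following result.

\begin{theorem}[{Dong and Krylov \cite[Theorem 2.2]{DKr}}]\label{thmDKr}
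If $a^{ij}$ are measurable functions of $x'$ satisfying \eqref{ell}, then \eqref{hom} and Statement \ref{st2} hold for $p=2$ with $N=N(d,K)$.
\end{theorem}

We also use a standard fact about exponential weights. Let $P$ be a second-order operator with bounded coefficients such that $P:W^2_p\to L_p$ is invertible. For all sufficiently small $\varepsilon>0$, all $y$, and $\varrho(x)=\exp(\pm\varepsilon\sqrt{1+|x-y|^2})$,
\begin{equation}\label{wt}
\|\varrho P^{-1}f\|_{W^2_p}\le N\|\varrho f\|_p,\qquad f\in L_p .
\end{equation}
To see this, let $\varrho_n=n\varrho/(n+\varrho)$ and apply the bound for $P^{-1}$ to $\varrho_nP^{-1}f$. The commutator is absorbed because $|D\varrho_n|+|D^2\varrho_n|\le N\varepsilon\varrho_n$. Then let $n\to\infty$. By \eqref{wt} and H\"older's inequality, if $f$ has compact support, then $P^{-1}f\in W^2_q$ for all $q\le p$. It follows that if $P$ is invertible for two exponents $p$ and $q$, the two inverses agree on $L_p\cap L_q$.

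As in \cite{DKr}, we take the Fourier transform in $x''$. For $\eta=(\xi,\mu)\in\bR^{d-2}\times\bR$ define the operator in $\bR^2$
$$
P(\eta)=\cL'+2\ii\sum_{j\le2<k}a^{jk}\xi_kD_j-\sum_{k,l>2}a^{kl}\xi_k\xi_l-\mu^2 .
$$
Test \eqref{hom} with $w(x')e^{\ii\xi\cdot x''}\varphi(x''/n)$, where $\varphi\in C_0^\infty$, and let $n\to\infty$. We see that \eqref{hom} implies
\begin{equation}\label{test}
\|D^2w\|_p+|\xi|^2\|w\|_p\le N\|P(\xi,0)w\|_p,\qquad w\in W^2_p(\bR^2).
\end{equation}
We use this with $p=2$ for $\cL+D_{d+1}^2$ in $\bR^{d+1}$. By Theorem \ref{thmDKr} and the method of continuity, $P(\eta):W^2_2\to L_2$ is invertible, uniformly for $|\eta|=1$.

\begin{lemma}\label{lemP}
Let $|\eta|=1$. If $p_-<p<p_+$, then $P(\eta):W^2_p(\bR^2)\to L_p(\bR^2)$ is invertible, uniformly in $\eta$. If $p<p_-$, it has a nontrivial kernel.
\end{lemma}

\begin{proof}
Write $P=P(\eta)$, and let $P^{-1}$ be its inverse on $L_2$. Let $p_-<p<p_+$, and let $f\in L_2\cap L_p$ be supported in $B_1(y)$. By Proposition \ref{propplane} (ii) there is $w$ with $\cL'w=f$ and $D^2w\in L_2\cap L_p$. After subtracting an affine function, $\|w\|_{W^2_p(B_2(y))}\le N\|f\|_p$.

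Take a cutoff $\zeta\in C_0^\infty(B_2(y))$ equal to $1$ on $B_1(y)$. Then $P(\zeta w)=f+g$, where $g$ is supported in $B_2(y)$ and $|g|\le N(|w|+|Dw|)$. By the Sobolev embedding in the plane, $\|g\|_2\le N\|f\|_p$. We have $P^{-1}f=\zeta w-P^{-1}g$. So \eqref{wt} in $L_2$ and the local embedding $W^2_2\subset W^1_p$ give
$$
\|P^{-1}f\|_{W^1_p(B_1(z))}\le Ne^{-\varepsilon|y-z|}\|f\|_p,\qquad z\in\bR^2 .
$$
We split a general $f\in L_2\cap L_p$ along unit squares and use Young's inequality to get $\|P^{-1}f\|_{W^1_p}\le N\|f\|_p$. The equation then bounds $\|\cL'P^{-1}f\|_p$, and Proposition \ref{propplane} (ii) yields $\|P^{-1}f\|_{W^2_p}\le N\|f\|_p$. By density, $P^{-1}$ extends to a two-sided inverse of $P:W^2_p\to L_p$.

If $p<p_-$, then $\beta_-\in(-1,0)$ is an exponent. Let $u_0$ be the solution of degree $1+\beta_-$, and take $\zeta$ as above with $y=0$. Then $\zeta u_0\in W^2_p\setminus W^2_2$, whereas $g=P(\zeta u_0)\in L_2$ has compact support. Thus $P^{-1}g\in W^2_2\cap W^2_p$, and $\zeta u_0-P^{-1}g$ is a nonzero element of the kernel.
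\end{proof}

\begin{lemma}\label{lemtan}
If $d\ge3$ and $p>p_-$, then for all $u\in W^2_p(\bR^d)$,
$$
\|u\|_p+\|D^2_{x''}u\|_p\le N\|\cL u-u\|_p .
$$
\end{lemma}

\begin{proof}
Fix $q\in(p_-,\min(2,p))$, and let $P(\eta)^{-1}$ be the inverse on $L_q(\bR^2)$. Each derivative $D_\eta^\gamma P(\eta)^{-1}$ is a finite sum of products $P^{-1}Y_1P^{-1}\cdots Y_kP^{-1}$, where the $Y_i$ have order at most one and bounded coefficients. Let $|\eta|=1$. By \eqref{wt} with the decaying weight centered at $y$ and the embedding $W^2_q(\bR^2)\subset L_\infty$,
$$
|D^\gamma_\eta P(\eta)^{-1}f(y)|\le N\|\varrho f\|_q\le N(\bM|f|^q)^{1/q}(y),
$$
where $\bM$ is the Hardy--Littlewood maximal operator in $\bR^2$. Dilations in $x'$ now give
\begin{equation}\label{max}
|\eta|^{2+|\gamma|}\,|D_\eta^\gamma P(\eta)^{-1}f|\le N(\bM|f|^q)^{1/q},\qquad\eta\ne0 .
\end{equation}

Since $p>q$, it follows that $\mathfrak m(\xi)=(1+|\xi|^2)P(\xi,1)^{-1}$ extends to a smooth function with values in the bounded operators on $L_p(\bR^2)$. Let $T_k$ be finitely many operators of the form $|\xi|^{|\gamma|}D^\gamma\mathfrak m(\xi)$ with $|\gamma|\le d-2$. By \eqref{max} and the Fefferman--Stein inequality \cite{FS}, which says that $\bM$ is bounded on $L_{p/q}(\ell_{2/q})$,
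$$
\Big\|\Big(\sum_k|T_kf_k|^2\Big)^{1/2}\Big\|_p\le N\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_p .
$$
The operator-valued Mikhlin theorem \cite{SW} states that under this condition ($R$-boundedness), $\mathfrak m$ is a bounded Fourier multiplier on $L_p(\bR^{d-2};L_p(\bR^2))$. For $u\in C_0^\infty(\bR^d)$ this multiplier sends $\cL u-u$ to $u-\Delta_{x''}u$. The lemma follows from the Calder\'on--Zygmund estimate in $x''$ and density.
\end{proof}

\begin{proposition}\label{propall}
Let the coefficients be constant on $m$ sectors. Statement \ref{st1} holds if and only if $p$ is not critical and, when $d\ge3$, $p>p_-$. Statement \ref{st2} holds if and only if $p_-<p<p_+$.
\end{proposition}

\begin{proof}
For $d=2$ the first assertion is Proposition \ref{propplane} (i). Let $d\ge3$. If Statement \ref{st1} holds, then \eqref{test} with $\xi=0$ shows that $p$ is not critical. With $|\xi|=1$, it shows that $P(\xi,0)$ is injective. By Lemma \ref{lemP}, $p>p_-$.

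Conversely, let $p>p_-$ be noncritical. We apply Proposition \ref{propplane} (i) for each fixed $x''$ and integrate to get
$$
\|D^2_{x'}u\|_p\le N\big(\|\cL u\|_p+\|D_{x'}D_{x''}u\|_p+\|D^2_{x''}u\|_p\big).
$$
The Calder\'on--Zygmund estimate and scaling in $x'$ give $\|D_{x'}D_{x''}u\|_p\le\varepsilon\|D_{x'}^2u\|_p+N_\varepsilon\|D^2_{x''}u\|_p$. Together with Lemma \ref{lemtan}, this yields
\begin{equation}\label{apr}
\|u\|_{W^2_p}\le N\|\cL u-u\|_p,
\end{equation}
and hence Statement \ref{st1}.

Next let $p_-<p<p_+$. For $d=2$, Statement \ref{st2} follows from Lemma \ref{lemP}. For $d\ge3$, in view of \eqref{apr}, we only need the range of $\cL-1$ to be dense. Let $f=f_1(x')f_2(x'')$, where $f_1\in L_p$ and the Fourier transform $\hat f_2$ is in $C_0^\infty$. The function $\xi\mapsto\hat f_2(\xi)P(\xi,1)^{-1}f_1$ is smooth and compactly supported, with values in $W^2_p(\bR^2)$. Its inverse Fourier transform is a $W^2_p(\bR^d)$ solution of $\cL u-u=f$. Such $f$ span a dense subspace of $L_p$.

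Finally, suppose that Statement \ref{st2} holds for some $p$. It also holds for the exponent $2$, and the two inverses agree on $L_2\cap L_p$. By the Riesz--Thorin theorem applied to $D^2(\cL-1)^{-1}$, Statement \ref{st1} holds for every exponent between $2$ and $p$, endpoints included. None of these can be critical, so $p_-<p<p_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemmas \ref{lemneg} and \ref{lemdual}, $\Phi(\pm1)=0$, the numbers $\beta_\pm$ are the zeros described in the theorem, and the critical values are those of $p_\pm$ that lie in $(1,\infty)$. Now apply Proposition \ref{propall}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{sharp} and Theorem \ref{thm2}, (iii) implies (ii), and (ii) implies (i). The admissible coefficients form a compact subset of a finite-dimensional space, and $(\cL-1)^{-1}$ depends continuously on them. Hence $N=N(d,p,K)$.

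If (iii) fails, then $\min(p,p')=p_{K_1}$ for some $K_1\in(1,K]$. By \eqref{sharp}, $p$ is critical for $\cL^{(2)}_{(K_1-1)/2}$, so Statement \ref{st1} fails for this operator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Lemmas \ref{lemneg} and \ref{lembound} give $p_-\le2/(1+b_{m,K})$. So both statements hold for $p\in(2/(1+b_{m,K}),2)$ by Proposition \ref{propall}.

Let $1<p\le2/(1+b_{m,K})$. Since $b_{m,1}=1$, there is $K_1\in(1,K]$ with $p=2/(1+b_{m,K_1})$. Then $p$ is critical for the example in Lemma \ref{lembound} with $K_1$ in place of $K$. Adding $\Delta_{x''}$ to it gives an operator for which both statements fail.
\end{proof}

\begin{remark}
Consider quadrant operators in the half space $\{x_1>0\}$. Dong \cite{Do} proved the $W^2_p$ estimate for $p\le2$ under the zero Dirichlet condition, and for $p\ge2$ under the condition $D_1u=0$. By odd and even extension, Theorem \ref{thm1} enlarges these ranges to
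$$
1<p<p_K'\qquad\text{and}\qquad p_K<p<\infty,
$$
respectively. Both are sharp for the class \eqref{ell}. Indeed, for $\cL^{(2)}_\kappa$, the proof of Lemma \ref{lembound} gives a solution of exponent $\beta_-$ with $v(\nu_j)=\nu_j$, and Lemma \ref{lemdual} gives one of exponent $\beta_+$ with $v(\nu_j)=\Pi\nu_j\perp\nu_j$. The corresponding functions $u_0$ satisfy the Neumann and the Dirichlet condition on the axes, respectively. The radial cutoff in Proposition \ref{propplane} preserves these conditions.
\end{remark}

\section{Proof of Theorem \ref{thm4}}\label{sec5}

Write $\cL_\kappa=\cL^{(3)}_\kappa$ and $K=1+2\kappa$. This operator is invariant under reflections and permutations of $x_1,x_2,x_3$. In $\{x_3>0\}$ it coincides with a quadrant operator $\cE_\kappa$ whose planar part is $\cL^{(2)}_\kappa$. By \eqref{sharp}, $\cE_\kappa$ has $p_-=p_K$ and $p_+=p_K'$.

The effect of the vertex is captured by the following barrier. It plays the role of $|x|^\alpha$ in the classical examples with strong radial diffusion.

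\begin{lemma}\label{lembar}
Let $d=3$, $\kappa\ge800$, $0<\alpha\le3/4$, and $n=96$. The function $\psi=(x_1^n+x_2^n+x_3^n)^{\alpha/n}$ satisfies $\cL_\kappa\psi\le-c|x|^{\alpha-2}$ a.e. for some $c>0$.
\end{lemma}

\begin{proof}
By symmetry we may work in the positive octant. There $\cL_\kappa=\Delta+\kappa\partial^2$ with $\partial=D_1+D_2+D_3$. Set $S_k=x_1^k+x_2^k+x_3^k$. Then
\begin{align*}
\partial^2\psi&=\alpha S_n^{\alpha/n-2}\big[(\alpha-n)S_{n-1}^2+(n-1)S_nS_{n-2}\big],\\
\Delta\psi&\le\alpha S_n^{\alpha/n-2}(n-1)S_nS_{n-2}.
\end{align*}
Since $y^{n-2}(1-y)^2\le4/n^2$ on $[0,1]$,
$$
S_nS_{n-2}-S_{n-1}^2=\sum_{i<j}(x_ix_j)^{n-2}(x_i-x_j)^2\le\frac{12}{n^2}S_{n-1}^2 .
$$
Thus $(n-1)S_nS_{n-2}\le(n-7/8)S_{n-1}^2$, and
$$
\cL_\kappa\psi\le\alpha S_n^{\alpha/n-2}S_{n-1}^2\,(96-\kappa/8).
$$
The right-hand side is homogeneous of degree $\alpha-2$ and negative on the closed octant away from the origin.
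\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4} (i)]
Any function in $C_0^\infty(\bR^d)$ can be translated along the $x_3$-axis into $\{x_3>0\}$. Hence Statement \ref{st1} for $\cL_\kappa$ implies it for $\cE_\kappa$. If $p\ne2$, it suffices to choose $\kappa$ with $p_K=\min(p,p')$.

Let $p=2$. By the argument leading to \eqref{test}, we may assume that $d=3$. Define operators on the unit sphere by
$$
\cL_\kappa(r^{1/2}U)=r^{-3/2}\cA_\kappa U,\qquad r=|x|,\quad U\in W^2_2(\bS^2).
$$
They are uniformly elliptic, have bounded measurable coefficients, and depend affinely on $\kappa$. The operator $\cA_0=\Delta_{\bS^2}+3/4$ is invertible.

Suppose that \eqref{hom} holds for every $\kappa\in[0,800]$. By perturbation and compactness, $N$ can be taken independent of $\kappa$. Test \eqref{hom} with $\chi(k^{-1}\log r)r^{1/2}U$ and let $k\to\infty$. On $\bS^2$, the radial, mixed, and tangential parts of $D^2(r^{1/2}U)$ are $-U/4$, $-\nabla U/2$, and $\nabla^2U+UI/2$. Therefore
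$$
\|U\|_{W^2_2(\bS^2)}\le N\|\cA_\kappa U\|_{L_2(\bS^2)} .
$$
By the method of continuity, $\cA_\kappa:W^2_2(\bS^2)\to L_2(\bS^2)$ is invertible for all $\kappa\in[0,800]$.

Take $\psi$ from Lemma \ref{lembar} with $\alpha=1/2$, and set $g=\cA_{800}(\psi|_{\bS^2})\le-c$. The function $U_\kappa=\cA_\kappa^{-1}g$ depends continuously on $\kappa$ in $W^2_2(\bS^2)\subset C(\bS^2)$. We have $U_{800}=\psi|_{\bS^2}>0$, while $\frac34\int U_0=\int g<0$. So $\min U_\kappa=0$ for some $\kappa$.

Since $U_\kappa\ge0$, the inequality $\cA_\kappa U_\kappa\le0$ persists when the positive part of the zeroth-order coefficient is dropped. The sphere is two-dimensional, so the strong maximum principle for $W^2_2$ supersolutions \cite[Theorem 9.6]{GT} applies and gives $U_\kappa\equiv0$. This contradicts $g<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4} (ii)]
By scaling we may take $\lambda=1$. Suppose that $\cL_\kappa-1:W^2_p\to L_p$ is invertible, where $\kappa\ge800$.

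\emph{Step 1: the edges force $p_K<p<p_K'$.} By translation, \eqref{apr} holds for $\cE_\kappa$. Given $f\in L_p$, let $u_k$ solve $(\cL_\kappa-1)u_k=f(\cdot-ke_3)$. The functions $u_k(\cdot+ke_3)$ are bounded in $W^2_p$, and any weak limit $u$ solves $(\cE_\kappa-1)u=f$. Thus $\cE_\kappa-1$ is invertible, and $p_K<p<p_K'$ by Theorem \ref{thm2}. Since $K>1600$, we have in particular $p<12/5$.

It remains to find, for this $p$, a nonzero solution $u\in W^2_p(\bR^3)$ of $\cL_\kappa u=u$. For $d=3$ this is a contradiction. For $d>3$, the functions $u(x_1,x_2,x_3)\varphi(x_4/k,\dots,x_d/k)$, $k\to\infty$, contradict \eqref{apr}. So from now on $d=3$.

\emph{Step 2: a solution in $\bR^3\setminus\{0\}$.} Take $\psi$ from Lemma \ref{lembar} with $\alpha=3/4$. Let $\cL^\varepsilon$ be obtained by mollifying the coefficients of $\cL_\kappa$ at scale $\varepsilon$. Since $|D^3\psi|\le N|x|^{\alpha-3}$, there are $c_1,N_0>0$, independent of $\varepsilon$, such that
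$$
\cL^\varepsilon\psi\le-c_1|x|^{\alpha-2}\qquad\text{for }|x|\ge N_0\varepsilon .
$$
For small $\varepsilon$, let $u_\varepsilon$ be the classical solution of $\cL^\varepsilon u_\varepsilon=u_\varepsilon$ in $\{N_0\varepsilon<|x|<1/\varepsilon\}$ that equals $1$ on the inner sphere and $0$ on the outer one. Then $0\le u_\varepsilon\le1$.

For a large constant $C_0$, the function $1-C_0\psi$ is a subsolution in $\{N_0\varepsilon<|x|<1\}$ and is nonpositive on $\{|x|=1\}$. With $\gamma=(1+3\kappa)^{-1/2}$, the function $e^{-\gamma(|x|-1)}$ is a supersolution. By the maximum principle,
\begin{equation}\label{barr}
0\le1-u_\varepsilon\le C_0\psi\quad\text{for }|x|\le1,\qquad
0\le u_\varepsilon\le e^{-\gamma(|x|-1)}\quad\text{for }|x|\ge1 .
\end{equation}

For any $y\ne0$, the closed ball $\bar B_{|y|/2}(y)$ misses one of the coordinate planes, because $\max_i|y_i|\ge|y|/\sqrt3$. So for small $\varepsilon$, the coefficients of $\cL^\varepsilon$ depend on only two variables in this ball. By Theorem \ref{thmDKr} and \eqref{int}, the $u_\varepsilon$ are bounded in $W^2_{2,\rm loc}(\bR^3\setminus\{0\})$. A subsequence converges weakly in this space, and locally uniformly, to a solution $u$ of $\cL_\kappa u=u$ in $\bR^3\setminus\{0\}$ satisfying \eqref{barr}. In particular, $u\not\equiv0$.

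\emph{Step 3: $u\in W^2_p(\bR^3)$.} In $B_{|y|/2}(y)$, the operator $\cL_\kappa$ agrees with $\cE_\kappa$ up to a symmetry. Let $\zeta$ be a cutoff supported in this ball. Then $\zeta u\in W^2_2$, and $(\cE_\kappa-1)(\zeta u)\in L_2\cap L_p$ because $Du\in L_{6,\rm loc}$. The inverses of $\cE_\kappa-1$ on $L_2$ and $L_p$ agree, so $\zeta u\in W^2_p$. Hence $u\in W^2_{p,\rm loc}(\bR^3\setminus\{0\})$.

We now apply \eqref{int} for $\cE_\kappa$ on these balls and use \eqref{barr}. Applied to $u$, it shows that $u\in W^2_p(\{|x|>1/4\})$. Applied to $u-1$, it gives
$$
\|D^2u\|_{L_p(\rho<|x|<2\rho)}+\rho^{-1}\|Du\|_{L_p(\rho<|x|<2\rho)}\le N\rho^{\alpha-2+3/p},\qquad0<\rho\le1/4 .
$$
The exponent on the right is positive because $\alpha=3/4$ and $p<12/5$. Summing over dyadic $\rho$, we find that $u,Du,D^2u\in L_p(\bR^3\setminus\{0\})$. A point is removable for Sobolev functions in $\bR^3$, so $u\in W^2_p(\bR^3)$. This completes the proof.
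\end{proof}

\end{document}
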